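# How Much Can Information Design Do for a Congested Social Service? Sharp Bounds for Arbitrary Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A social service that can neither charge users nor turn them away can still choose what to tell them about the wait. We determine how much this choice can be worth, allowing private signals and signals that depend on the whole history.

When demand does not exceed capacity, simply posting the true state gives *every* user type, in *every* population, at least a fraction $1/C$ of its welfare under *any* signaling mechanism. We find the best constant $C$ for every service-time distribution. It equals $2$ in the standard Markovian model. Its worst case over distributions with squared coefficient of variation $c^2$ is exactly $2+c^2$.

When demand exceeds capacity, we solve the design problem asymptotically for any number of facilities and smoothly distributed needs. If users' patience is of order $n$, the attainable mean waits fill an explicit ellipsoid of radius of order $\sqrt n$ around the market-clearing waits. If the provider cannot verify needs, it can move mean waits by only $O(1)$. The first-best reduces them by order $n$.

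## 1. Introduction

Emergency departments and housing authorities ration service by delay. A user who joins such a queue ignores the cost she imposes on later arrivals, so too many join (Naor 1969). Tolls and admission control would correct this, but are often unacceptable. How much of their work can be done by information alone?

### 1.1. Motivation

Anunrojwong, Iyer, and Manshadi (2023), henceforth AIM, study this question in an $M/M/1$ queue with enough capacity for all arrivals. High-need users always join, and low-need users have an outside option. AIM show that coarse announcements gain little in a homogeneous population. With both types present, such announcements can Pareto dominate full information and sometimes attain the first-best.

These findings leave the size of the gain open. AIM's upper bound on it covers only homogeneous users. They treat additional types and unequal service rates numerically, and they assume away overload. It was therefore possible that a rich population, combined with personalized signals, makes information about as powerful as admission control. We show that it does not, and we quantify what information can do.

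### 1.2. Overview of Our Work

We first consider a facility whose offered load is at most one. Users may have arbitrarily many types, each with its own utility function of the shape AIM assume for low-need users. Theorem 1 shows that under every mechanism and for every $x$,
$$\mathbf P(\text{state}\le x)\;\le\; C\cdot \mathbf P(\text{state}\le x\text{ under full information}).$$
Full information is therefore within a factor $C$ of the best mechanism for all types at once. The constant is given by a renewal formula and is sharp for each service-time distribution. If service times also depend on the type, a factor $9/4+c^2$ suffices, which is within $1/4$ of the worst case.

In AIM's Markovian model $C=2$, and this remains true with many servers (Proposition 3). With one server, no mechanism can do better than square the tail of the queue length or halve its quantiles, up to one position in line (Theorem 2).

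We then consider overloaded systems in which users choose among several facilities. Theorem 3 identifies the exact limiting set of attainable mean waits and separates three levels of control.

| Instrument | Largest reduction in mean wait when patience is of order $n$ |
|---|---|
| Public signals, or signals based on self-reported need | $O(1)$ |
| Private signals based on verified need | order $\sqrt n$, with an exact constant |
| Admission control | order $n$ |

The upper bounds rest on one observation. Persuading a user to leave requires correlating her recommendation with congestion. Flow balance caps the total amount of such correlation that a queue can supply.

### 1.3. Managerial Insights

An accurate dashboard needs no knowledge of the population, and its loss is bounded however diverse that population is. When capacity suffices, the worst case already occurs with two types. What can make persuasion much more valuable is variability in service times that the provider observes. In a large overloaded system with smoothly varying needs, redesigning a public dashboard changes mean waits by only a bounded number of service times.

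### 1.4. Related Work

*Information Design:* We use the persuasion framework of Kamenica and Gentzkow (2011) and Bergemann and Morris (2016). Lingenbrink and Iyer (2019) bring it to queues by optimizing over steady states subject to obedience, and AIM build on their formulation. We also work with steady states, but bound all mechanisms without finding an optimal one. Iyer, Xu, and Zu (2023) study receivers who see the history of a Markov system. Our upper bounds cover such receivers. The constant in Theorem 1 remains sharp for them when all they can see is past announcements.

*Strategic Behavior in Queueing Systems:* Hassin (1986) and Guo and Zipkin (2007) compare particular levels of delay information. Gilboa-Freedman, Hassin, and Kerner (2014) bound the price of anarchy by two in Naor's model with identical users and load at most one. Their benchmark is the first-best. No type-by-type bound against that benchmark holds with heterogeneous users (Section 4.1), so our argument must use obedience. Che and Tercieux (2023) jointly design entry, priority, and information for identical agents; Che (2026) surveys this line of work.

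*Dynamic Allocation without Money:* That waiting acts as a wasteful price is well understood (Hartline and Roughgarden 2008, Braverman, Chen, and Kannan 2016, Leshno 2022). Closest to Section 5 is the work of Ashlagi, Leshno, Qian, and Saberi (2022). They show that observed waits fluctuate around market-clearing prices, with an allocative loss bounded by the size of price adjustments. Lemma 4 is a counterpart of their bound for arbitrary information. Theorem 3 determines exactly how far a designer can exploit it.

## 2. Model

A single server works first-come-first-served, and users do not abandon. Users of type $\theta$ arrive according to a Poisson process with finite intensity measure $\Lambda(d\theta)$. Each decides on arrival whether to join. If she joins, her service time $S_\theta>0$ is drawn independently of everything else.

Let $S$ be the service time of a random arrival. We assume $\mathbf E S^2<\infty$ and write $c^2=\operatorname{Var}(S)/(\mathbf ES)^2$. The load measure is $\rho(d\theta)=\mathbf E[S_\theta]\Lambda(d\theta)$, and $\rho$ also denotes its total mass.

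We treat two descriptions of the state $V$ together. Each comes with an auxiliary random variable $X_\theta$.

- **Workload model.** The provider observes the unfinished work $V$, which is the exact wait of a new arrival. Here $X_\theta$ has density $\mathbf P(S_\theta>x)/\mathbf ES_\theta$.
- **Queue-length model** (that of AIM). Service times are exponential with mean one and are not known in advance. Here $V$ is the number in the system and $X_\theta\equiv1$.

Let $r_\theta=\mathbf EX_\theta$. Let $X$ be the mixture of the $X_\theta$ with weights $\rho(d\theta)/\rho$, and let $r=\mathbf EX$. In the workload model, $X$ has density $\mathbf P(S>x)/\mathbf ES$, and $r=(1+c^2)\mathbf ES/2$.

A user obtains $u_\theta(V)$ by joining and zero by leaving.

**Assumption 1 (Diminishing incremental waiting costs).** Each $u_\theta$ is continuous, strictly decreasing, and convex on $[0,\infty)$, with $u_\theta(0)>0$.

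This covers linear costs and exponential discounting. Utilities defined on the integers are interpolated linearly. The *patience* $\tau_\theta$ is the zero of $u_\theta$, or $\infty$ if there is none. We also allow *captive* types, who always join and have $\tau_\theta=\infty$. Types with infinite patience have total load below one.

A *mechanism* is any nonanticipating rule for informing users. It may depend on the user's type and the entire history, and users may see earlier signals. We consider any equilibrium in which the system is stationary.

Let $a_\theta(v)$ be the probability that type $\theta$ joins given $V=v$, and let $\ell_\theta=\mathbf E[1-a_\theta(V)]$. Best responses imply that, for non-captive types,
$$W_\theta:=\mathbf E[a_\theta(V)u_\theta(V)]\ge0,\tag{JOIN}$$
$$\mathbf E[(1-a_\theta(V))u_\theta(V)]\le0.\tag{LEAVE}$$
We call $W_\theta$ the welfare of type $\theta$. If $\tau_\theta=\infty$ then $\ell_\theta=0$, and we read $\infty\cdot0$ as $0$. An *admission policy* chooses users' actions without these constraints.

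Under *full information*, type $\theta$ joins exactly when $V\le\tau_\theta$. A star marks quantities in this system. We write $F(x)=\mathbf P(V\le x)$ and $G=1-F$. The full-information system is stable, so $F^*(0)>0$.

The only queueing identity we need is the following standard one. All proofs are in the appendix.

**Lemma 1 (Balance).** In every steady state, for every measurable $\varphi\ge0$ with $\varphi(0)=0$,
$$\mathbf E\varphi(V)=\int\mathbf E\big[a_\theta(V)\varphi(V+X_\theta)\big]\,\rho(d\theta),\tag{BAL}$$
where $X_\theta$ is independent of $V$.

## 3. Structural Characterization

The first result compares an arbitrary steady state with the full-information one. It uses no incentives. A single number controls the comparison at every level $x$.

**Lemma 2 (Comparison).** At any load, every steady state satisfies
$$F(x)\le(1+\beta)F^*(x)\quad\text{for all }x,\qquad\text{where }\ \beta=\int\ell_\theta\,\frac{F^*(\tau_\theta)}{F^*(0)}\,\rho(d\theta).$$

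Thus a large improvement requires turning away many users who would usually join under full information. The next result limits how often they can be persuaded to go.

**Lemma 3 (Persuasion budget).** If $\rho\le1$, every mechanism satisfies
$$\int(\tau_\theta+r_\theta)\,\ell_\theta\,\rho(d\theta)\le\rho r.$$

Each departure draws on a common budget, and the departure of a patient user draws more. Additional types do not enlarge the budget.

## 4. Mechanism Comparisons

### 4.1. Welfare

Let $Z_0=0,Z_1,\dots$ be a random walk with steps distributed as $X$. Define
$$U(t)=\sum_{k\ge0}\mathbf P(Z_k\le t),\qquad C=1+\sup_{t>0}\frac{U(t)}{1+t/r}.$$

**Theorem 1 (Exact limit of information design).** Suppose $\rho\le1$.

1. If all types have the same service-time distribution, every mechanism satisfies $F(x)\le CF^*(x)$ for all $x$, and $W_\theta\le CW^*_\theta$ for every non-captive type.
2. For every service-time distribution, neither inequality holds with a smaller constant. This is so even for two types and a provider who reveals nothing.
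3. If service-time distributions depend on the type, both inequalities hold with $9/4+c^2$ in place of $C$.

**Proposition 1 (Value of the constant).** In the queue-length model, $C=2$. In the workload model, $2\le C\le2+c^2$, and $C=2$ whenever $S$ has nonincreasing mean residual life. For each $c$, the supremum of $C$ over distributions with that coefficient of variation is $2+c^2$.

The case $C=2$ includes deterministic, Erlang, and exponential service. Because Theorem 1 holds for all types simultaneously, it holds for every nonnegative weighting of their welfare. The sharp instances concern a very delay-sensitive high-need type, so the gain under particular weights may be smaller.

Obedience is essential. In the two-type instance used to prove part 2, give each type load $1/2$. Barring low-need users makes the system empty half the time. Under full information it is empty with probability $1/(2+U(t))$, where $t$ is their patience. As $t\to\infty$, the first-best therefore beats every mechanism by an unbounded factor.

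The load condition is also essential. In the queue-length model, take one type with arrival rate $\lambda$ and $u(v)=1+\varepsilon-v$. Recommend joining always in state $0$, with probability $\varepsilon/((1-\varepsilon)\lambda)$ in state $1$, and never otherwise. This is obedient. As $\lambda\to\infty$, its welfare per unit time is at least $1-\varepsilon^2-o(1)$, while that of full information tends to $\varepsilon$.

### 4.2. Congestion

Captive users care about long queues as well as short ones. The next theorem controls the whole distribution.

**Theorem 2 (Information design at most halves the queue).** In the queue-length model with $\rho\le1$, every mechanism satisfies
$$\mathbf P(V\ge k)\ge\mathbf P(V^*\ge k+1)^2\qquad\text{for all integers }k\ge0.$$
Moreover, $V^*$ is stochastically smaller than $2(V+1)$. Neither the exponent $2$ nor the factor $2$ can be reduced.

With linear costs, a bound on the mean survives at every load. We do not claim that its constant is sharp.

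**Proposition 2 (Arbitrary load).** In the queue-length model with linear utilities, every mechanism satisfies $\mathbf EV^*\le6\,\mathbf EV+4$, for every population and every load.

## 5. Distance from First-best under Overload

Now let there be $J\ge1$ facilities, each as in the workload model. Facility $j$ has its own service-time distribution, common to all types, with mean $1/\mu_j$ and squared coefficient of variation $c_j^2$. Set $r_j=(1+c_j^2)/(2\mu_j)$ and
$$R=\sum_j\mu_jr_j=\sum_j\frac{1+c_j^2}{2}.$$

A type is a vector $\theta\in\mathbb R^J$, and $\int|\theta|\,d\Lambda<\infty$. Joining facility $j$ yields $n\theta_j-V_j$, so large $n$ means that patience is long compared with a service time. Option $0$ is to leave, and all coordinates indexed by $0$ are zero. Let $M_j=\mathbf EV_j$, let $W_\theta$ be the expected utility of type $\theta$, and let $W=\int W_\theta\,d\Lambda$.

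Define the convex function
$$\Phi(w)=\int\max_{0\le j\le J}(\theta_j-w_j)\,d\Lambda+\mu\cdot w,$$
and let $p$ minimize it over $\mathbb R^J_+$. The vector $np$ consists of the market-clearing waits. A user can ignore her signal, so her *information rent*
$$I_\theta=W_\theta-\max_{0\le j\le J}(n\theta_j-M_j)$$
is nonnegative. Let $I=\int I_\theta\,d\Lambda$, and let $\alpha_j\le\mu_j$ be the throughput of facility $j$.

**Lemma 4 (Conservation law).** Under every mechanism, $M$ is finite and
$$n\big[\Phi(M/n)-\Phi(p)\big]+I+n\,p\cdot(\mu-\alpha)\le R.$$
All three terms are nonnegative. Moreover, $0\le W+\mu\cdot M-n\Phi(p)\le R$.

The lemma requires no regularity. For its converse we assume smoothly distributed needs. Let $D_j(w)$ be the arrival rate of types for whom option $j$ maximizes $\theta_j-w_j$.

**Assumption 2 (Smooth needs and overload).** The measure $\Lambda$ has a positive $C^1$ density $f$ with $|\nabla f|\le Lf$ for some constant $L$. Also, $p_j>0$ for all $j$.

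Under this assumption $\Phi$ is $C^2$, $D(p)=\mu$, and $H=\nabla^2\Phi(p)$ is positive definite (Appendix C).

Call a mechanism *unverified* if every type can obtain the signals offered to any other type. This class contains full information, all public dashboards, and all menus of private signals.

**Theorem 3 (Exact power of information design under overload).** Suppose Assumption 2 holds, and let $w_0=\Phi(p)-\mu\cdot p$. As $n\to\infty$:

1. Over all mechanisms, the vectors $(M-np)/\sqrt n$ are bounded. The set of their limit points is exactly
$$\{h\in\mathbb R^J:\ h^\top Hh\le2R\}.$$
Consequently,
$$\sup W=nw_0+\sqrt{2R\,\mu^\top H^{-1}\mu}\;\sqrt n+o(\sqrt n).$$
2. Uniformly over unverified mechanisms, $M=np+O(1)$ and $W=nw_0+O(1)$.
3. Over admission policies, $\sup W=nw_0+n\,\mu\cdot p-O(\sqrt n)$.

With one facility, the largest reduction in mean wait relative to full information is thus $(1+o(1))\sqrt{(1+c^2)n/f(p)}$.

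The mechanism that attains part 1 uses one threshold per facility and tells most users nothing. It targets the users whom a fall in mean waits would tempt away from their market-clearing choice. It recommends the tempting option to them only rarely, and more often when that option is unusually good. The absence of this recommendation is then discouraging enough to keep them away. Users who are nearly indifferent between two facilities allow the facilities to pool their budgets. This is why only the sum $R$ appears.

## 6. Extension: Multiple Servers

Suppose the queue-length model has $s$ servers, each of rate $1/s$. With $N$ users present, a newcomer waits for $V=(N-s+1)^+$ service completions. Her utility from joining is $u_\theta(V)$.

**Proposition 3 (Multiple servers).** If the total arrival rate is at most one, every mechanism satisfies $F(x)\le2F^*(x)$ for all $x$, and $W_\theta\le2W_\theta^*$ for every non-captive type.

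## 7. Conclusion

When capacity suffices, the largest gain that information design can bring to any type is a factor determined by the service-time distribution alone. Under overload with smooth needs, it recovers a vanishing share of the surplus lost to waiting, and we have found that share to leading order.

Our analysis assumes first-come-first-served service, decisions on arrival, and no advance knowledge of arrivals. Relaxing these assumptions remains open, as does the sharp constant in Proposition 2.

## Appendix A. Proofs from Sections 2 and 3

**Proof of Lemma 1.** In the queue-length model, equating the rates of crossings between $k$ and $k+1$ gives
$$\mathbf P(V=k+1)=\mathbf P(V=k)\int a_\theta(k)\,d\Lambda,$$
which is (BAL).

In the workload model, first let $\varphi$ be bounded with compact support, and put $\psi(v)=\int_0^v\varphi$. Between arrivals, $\psi(V)$ decreases at rate $\varphi(V)$. A type-$\theta$ user who joins in state $v$ raises it in expectation by
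$$\int_0^\infty\varphi(v+x)\mathbf P(S_\theta>x)\,dx=\mathbf E[S_\theta]\,\mathbf E\varphi(v+X_\theta).$$
In steady state the mean rates of increase and decrease agree. Poisson arrivals see time averages (Wolff 1982), so (BAL) follows. Monotone convergence gives the general case. ∎

**Proof of Lemma 2.** For real $y$, let $q_\theta(y)=\mathbf P(V^*\le\tau_\theta\mid V^*>y)$, with value zero if $G^*(y)=0$. Then $0\le q_\theta(y)\le F^*(\tau_\theta)$. For bounded $g:\mathbb R\to\mathbb R$ and $x\ge0$, define
$$(\mathcal Tg)(x)=\int\mathbf E\big[q_\theta(x-X_\theta)\,g(x-X_\theta)\big]\rho(d\theta).$$
Apply (BAL) to the full-information system with $\varphi=\mathbf 1_{(x,\infty)}$ and with $\varphi=\mathbf 1_{(0,\infty)}$. This gives
$$G^*=\mathcal TG^*,\qquad \mathcal T1\le\int F^*(\tau_\theta)\rho(d\theta)=1-F^*(0).$$

In the other system,
$$\mathbf E[a_\theta(V);V>y]\ \ge\ q_\theta(y)\,\mathbf E[a_\theta(V);V>y]\ \ge\ q_\theta(y)G(y)-F^*(\tau_\theta)\ell_\theta.$$
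Hence (BAL) gives $G\ge\mathcal TG-\beta F^*(0)$ on $[0,\infty)$.

Let $g=(1+\beta)F^*-F=G+\beta-(1+\beta)G^*$. It vanishes on $(-\infty,0)$, and on $[0,\infty)$,
$$g-\mathcal Tg\ge-\beta F^*(0)+\beta(1-\mathcal T1)\ge0.$$
Put $m=\inf g\le0$. Then $m\ge(1-F^*(0))m$, which forces $m=0$. ∎

**Proof of Lemma 3.** If $\tau_\theta<\infty$, convexity gives $u_\theta(v)\ge\kappa(\tau_\theta-v)$ for some $\kappa>0$. Thus (LEAVE) implies
$$\mathbf E[(1-a_\theta(V))V]\ge\tau_\theta\ell_\theta.\tag{1}$$
This also holds when $\tau_\theta=\infty$.

Take $\varphi(v)=\min(v,K)$, so that $\varphi(v+x)\le\varphi(v)+x$. By $\rho\le1$ and (BAL),
$$\int\mathbf E[(1-a_\theta(V))\varphi(V)]\,d\rho\ \le\ \mathbf E\varphi(V)-\int\mathbf E[a_\theta(V)\varphi(V)]\,d\rho\ \le\ \int r_\theta(1-\ell_\theta)\,d\rho.$$
Let $K\to\infty$, and use (1) and $\int r_\theta\,d\rho=\rho r$. ∎

## Appendix B. Proofs from Section 4

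**Proof of Proposition 1.** Letting $t\downarrow0$ shows that $C\ge2$. In the queue-length model, $U(t)=\lfloor t\rfloor+1$ and $r=1$, so $C=2$.

In the workload model, let $\nu_t=\min\{k:Z_k>t\}$. Then $U(t)=\mathbf E\nu_t$, and Wald's identity gives
$$rU(t)=t+\mathbf E[Z_{\nu_t}-t].\tag{2}$$
The hazard rate of $X$ is the reciprocal of the mean residual life of $S$. If the latter is nonincreasing, then $\mathbf E[X-y\mid X>y]\le r$ for all $y\geq 0$. The mean overshoot in (2) is then at most $r$, so $C=2$.

In general, the density of $X$ is at most $1/\mathbf ES$. So $X$ is stochastically larger than a uniform variable on $[0,\mathbf ES]$, to which the overshoot bound applies. Therefore
$$U(t)\le1+2t/\mathbf ES=1+(1+c^2)t/r,\tag{3}$$
and $C\le2+c^2$.

For sharpness with $c>0$, let $S=1+b$ with probability $\delta$ and $S=1$ otherwise. For small $\delta$, choose $b\sim c/\sqrt\delta$ so that the coefficient of variation is exactly $c$. As $\delta\to0$, we have $r\to(1+c^2)/2$, and $X$ converges in total variation to the uniform law on $[0,1]$. Fatou's lemma and (2) for that law give $\liminf U(t)\ge2t$. Letting $t\to\infty$ yields $\liminf C\ge2+c^2$. ∎

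**Proof of Theorem 1.** Since $\rho\le1$, (BAL) gives $F^*(t)\le F^*(0)+\mathbf EF^*(t-X)$ for $t\ge0$. Iterating, and using $\mathbf P(Z_k\le t)\to0$, we obtain $F^*(t)\le F^*(0)U(t)$. So in Lemma 2,
$$\beta\le\int U(\tau_\theta)\ell_\theta\,d\rho.\tag{4}$$

*Part 1.* Here $r_\theta=r$. By the definition of $C$ and Lemma 3,
$$\beta\le\frac{C-1}{r}\int(\tau_\theta+r)\ell_\theta\,d\rho\le C-1.$$
Thus $F\le CF^*$. The function $u_\theta^+$ is nonnegative and nonincreasing. Integrating over its level sets gives
$$W_\theta\le\mathbf Eu_\theta^+(V)\le C\,\mathbf Eu_\theta^+(V^*)=CW_\theta^*.$$

*Part 2.* Fix $t>0$ and let $\delta=r/(r+t)$. Low-need users have load $\delta$ and utility $t-v$. High-need users have load $1-\delta$ and utility $e^{-v/\varepsilon}$, so they always join.

Reveal nothing. If all low-need users leave, the Pollaczek–Khinchine formula gives $\mathbf EV=(1-\delta)r/\delta=t$. Leaving is therefore an equilibrium, and $F(0)=\delta$.

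Under full information everyone joins on $[0,t]$, and $\rho=1$. The iteration above is then an equality, so $F^*(t)=F^*(0)U(t)$. Also, (BAL) gives $1-F^*(0)=1-\delta+\delta F^*(t)$. Hence $F^*(0)=\delta/(1+\delta U(t))$, and
$$\frac{F(0)}{F^*(0)}=1+\frac{U(t)}{1+t/r}.$$
As $\varepsilon\to0$, the ratio of high-need welfare in the two systems tends to this number. Take the supremum over $t$.

*Part 3.* Rescale time so that $\mathbf ES=1$. Then $\Lambda$ has mass $\rho\le1$. Write $s_\theta=\mathbf ES_\theta$, so that $2r_\theta\ge s_\theta$. By (3), (4), and Lemma 3,
$$\beta\le\int(1+2\tau_\theta)\ell_\theta\,d\rho\le2r+\int(1-s_\theta)^+s_\theta\,d\Lambda\le1+c^2+\tfrac14.$$
Conclude as in part 1. ∎

**Proof of Theorem 2.** The full-information birth rates $\lambda_k^*=\Lambda\{\tau_\theta\ge k\}$ are nonincreasing and at most one. Hence $\mathbf P(V^*=k)$ is nonincreasing in $k$, and the hazards $h_k=\mathbf P(V^*=k\mid V^*\ge k)$ are nondecreasing. Set $h_k=1$ at unreachable states.

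Fix $i$ with $\mathbf P(V\ge i)>0$. Let $\ell'_\theta$ be the probability of leaving given $V\ge i$, and let
$$z=\mathbf P(V\ge i+1\mid V\ge i)=\int(1-\ell'_\theta)\,d\rho.$$
The conditional law of $V-i$ given $V\ge i$ satisfies (BAL) for the policy $a_\theta(i+\cdot)$. It also satisfies (1) with patience $(\tau_\theta-i)^+$. Indeed, if $\tau_\theta\ge i$, the states below $i$ contribute nonpositively to $\mathbf E[(1-a_\theta(V))(V-\tau_\theta)]\ge0$. If $\tau_\theta<i$, the claim is trivial. The proof of Lemma 3 therefore gives
$$\int(\tau_\theta-i)^+\ell'_\theta\,d\rho\le z.$$

Write $h=h_{i+1}$ and suppose $h<1$. Let $q_\theta=\mathbf P(V^*\le\tau_\theta\mid V^*\ge i+1)$. Then $\int q_\theta\,d\rho=1-h$. Since the probabilities $\mathbf P(V^*=k)$ are nonincreasing, $q_\theta\le h(\tau_\theta-i)^+$. Thus
$$z\ge\int q_\theta(1-\ell'_\theta)\,d\rho\ge1-h-hz.$$
It follows that $z\ge(1-h)/(1+h)\ge(1-h)^2$. This last bound is trivial if $h=1$.

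Multiplying over $i$ gives $\mathbf P(V\ge k)\ge\prod_{i=1}^k(1-h_i)^2$. The product is at least $\mathbf P(V^*\ge k+1)^2$. Because the hazards are nondecreasing, it is also at least
$$\prod_{i=1}^{2k}(1-h_i)\ge\mathbf P(V^*\ge2k+1).$$
This proves the stochastic ordering.

For sharpness, let $t\to\infty$ in the instance of Theorem 1(2). For $x\in(0,1)$, we have $\mathbf P(V>xt)\to e^{-x}$ and $\mathbf P(V^*>xt)\to1-x/2$. Taking $x$ small rules out any smaller exponent or factor. ∎

**Proof of Proposition 2.** Assume $M=\mathbf EV<\infty$, and let $\alpha\le1$ be the throughput. By (BAL) with $\varphi(v)=v$,
$$\int\mathbf E[a_\theta(V)(M-V)]\,d\Lambda=\alpha M-M+\alpha\le1.$$
The integrand equals $\mathbf E[(1-a_\theta(V))(V-M)]$. By (1), it is at least $(\tau_\theta-M)\ell_\theta$. By (JOIN) and linearity, it is nonnegative when $\tau_\theta<M$. So for each integer $k>M$, types with $\tau_\theta\ge k$ leave at total rate at most $1/y$, where $y=k-M$.

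For every $i$, we then have $\mathbf P(V\ge i+1)\ge\lambda_k^*\mathbf P(V\ge i)-1/y$. Hence
$$\mathbf P(V=i)\le(1-\lambda_k^*)^++1/y.$$
Put $g=2M+1$. Some atom of $V$ has mass at least $1/g$. To see this, add an independent uniform variable on $[0,1]$ to $V$, and note that a density on $[0,\infty)$ bounded by $b$ has mean at least $1/(2b)$. Therefore, for $y>g$,
$$\lambda_k^*\le1-\frac1g+\frac1y\le\frac{y+1}{y}\cdot\frac{g}{g+1}.$$

Let $k_0$ be the least integer above $M+g$, and let $y_0=k_0-M$. Given $V^*\ge k_0$, the variable $V^*-k_0$ is dominated in likelihood ratio by the law proportional to $(y_0+i)(g/(g+1))^i$, $i\ge0$. That law has mean
$$g+\frac{g(g+1)}{y_0+g}\le\frac{3g+1}2.$$
Thus $\mathbf EV^*\le M+g+1+(3g+1)/2=6M+4$. ∎

## Appendix C. Proofs from Section 5

**Proof of Lemma 4.** Let $x_j(\theta)$ be the probability that type $\theta$ joins facility $j$. Apply (BAL) at that facility with $\varphi(v)=v$, which gives Brumelle's (1971) formula. It shows that users joining $j$ incur total waiting $\mu_jM_j-\alpha_jr_j$ per unit time. Hence
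$$W=n\int\theta\cdot x(\theta)\,d\Lambda-\mu\cdot M+\sum_j\alpha_jr_j.$$
Since $W\ge0$, the vector $M$ is finite. Also,
$$\int\theta\cdot x(\theta)\,d\Lambda\le\int\max_j(\theta_j-p_j)\,d\Lambda+p\cdot\alpha=\Phi(p)-p\cdot(\mu-\alpha).\tag{5}$$
By the definition of $I$, we have $W+\mu\cdot M=I+n\Phi(M/n)$. Combining these three relations proves both claims. ∎

**Regularity.** Assumption 2 gives $f(\theta+w)\le e^{L|w|}f(\theta)$. Each $D_j(w)$ is the integral of $f(\cdot+w)$ over a fixed cone. So $D$ is $C^1$ by dominated convergence, and $\nabla\Phi=\mu-D$.

Each linear marginal of $f$ satisfies a growth bound of the same kind and is integrable. It is therefore bounded.

Let $k(\theta)$ be the best option at a price vector $q$. Directly from the definition of $\Phi$,
$$\Phi(m)-\Phi(q)-\nabla\Phi(q)\cdot(m-q)=\int\Big[\max_j(\theta_j-m_j)-(\theta_{k(\theta)}-m_{k(\theta)})\Big]d\Lambda.\tag{6}$$
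Take $q=p$ and $m=p+\varepsilon h$ with $h_j\ne0$. Since $f>0$, the users nearly indifferent between $j$ and $0$ contribute order $\varepsilon^2$ to (6). Hence $H$ is positive definite.

The construction for Theorem 3 uses the following lemma about a single facility.

**Lemma 5 (Positioning a queue).** Let $\eta=n^{-2/3}$, and suppose $M/n$ converges to a positive limit. For large $n$ there is a threshold $y$ with the following property. Let $\xi=1$ when $V\le y$ and $\xi=-1$ otherwise. If users join at rate $\mu+\eta\xi$, then $\mathbf EV=M$. Moreover, $\gamma:=\eta\,\mathbf E[\xi(M-V)]\to\mu r$.

*Proof.* For each $y>0$ the drift above $y$ is negative and $\mathbf ES^2<\infty$, so there is a steady state with finite mean. Let $\pi_0$ be its idle probability. Using (BAL) with $\varphi=\mathbf 1_{(0,\infty)}$ and $\varphi(v)=v$, we get for every $w$
$$\eta\,\mathbf E[\xi(w-V)]=\mu(1-\pi_0)r-\mu w\pi_0.\tag{7}$$
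Taking $w=y$ shows that $\mathbf E|V-y|\le\mu r/\eta$.

Put $\delta=\eta/\mu$. Iterating (BAL) gives
$$\mathbf P(V\in\cdot)=\pi_0\sum_{k\ge0}\mathbf E\Big[\prod_{i<k}(1+\delta\xi(Z_i));\ Z_k\in\cdot\Big].$$
The remainder vanishes on bounded sets because $\mathbf P(Z_k\le t)\le(\mu t)^k/k!$. The weights are nondecreasing in $y$ and almost surely continuous at each $y>0$. By dominated convergence, $\mathbf EV$ is continuous in $y$. So some $y=M+O(1/\eta)$ gives $\mathbf EV=M$.

Keeping only the term $k=\nu_y$ along each path, and using Jensen's inequality and (2),
$$1/\pi_0\ge\mathbf E(1+\delta)^{\nu_y}\ge(1+\delta)^{y/r}.$$
Thus $M\pi_0\to0$. Now take $w=M$ in (7). ∎

**Proof of Theorem 3, part 1.** By Lemma 4, $\Phi(M/n)-\Phi(p)\le R/n$. Convexity and Taylor's theorem show that $(M-np)/\sqrt n$ is bounded, with all limit points in the ellipsoid. Once the converse is proved, the welfare formula follows from Lemma 4 by maximizing $-\mu\cdot h$ over the ellipsoid.

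For the converse, fix $h$ with $h^\top Hh<2R$ and with $h_0=0,h_1,\dots,h_J$ distinct. Such vectors are dense in the ellipsoid, so by a diagonal argument it suffices to attain them. Put
$$m=p+h/\sqrt n,\qquad M=nm,\qquad \eta=n^{-2/3}.$$
Lemma 5 supplies $\xi_i$ and $\gamma_i$ for each facility, with $\sum_i\gamma_i\to R$. For all large $n$, we construct an obedient mechanism whose vector of joining rates is $\mu+\eta\xi$.

*Step 1: Selecting the users to inform.* Orient each pair of options as an edge $e=(k,j)$ with $h_j<h_k$. Let $b_e=\mathbf e_j-\mathbf e_k$, where the $\mathbf e_j$ are the unit vectors and $\mathbf e_0=0$. Let $B$ be a constant, fixed in Step 2. By the inverse function theorem there is $q=p+O(\eta)$ with
$$D(q)=\mu-\eta B\sum_eb_e.$$

Call a type a *switcher* if its best option $k$ at $q$ differs from its best option $j$ at $m$. Define
$$\Delta(\theta)=n\big[(\theta_j-m_j)-(\theta_k-m_k)\big].$$
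Then $0\le\Delta\le\sqrt n\,(h_k-h_j)+O(n\eta)$. For large $n$, this forces $(k,j)$ to be an edge.

Call a switcher *exceptional* if some third option $l$ has $\theta_l-m_l\ge\theta_j-m_j-n^{-1/4}$. For such types, $(\theta_j-\theta_k,\theta_j-\theta_l)$ lies in a rectangle of area $O(n^{-3/4})$. Since the marginals of $f$ are bounded, their total arrival rate is $o(\eta)$.

Let $T_e$ be the set of remaining switchers on edge $e$, and let $A_e=\int_{T_e}\Delta\,d\Lambda$. By (6),
$$\limsup\sum_eA_e\le h^\top Hh/2<R.$$
Also, $\liminf A_e>0$. To see this, fix a small box around a type for which $j$ and $k$ tie at $p$ and strictly beat all other options. Within the box, consider the types whose preference for $k$ over $j$ at $p$ lies between one third and two thirds of $(h_k-h_j)/\sqrt n$. They belong to $T_e$, have mass of order $n^{-1/2}$, and have $\Delta$ of order $\sqrt n$.

*Step 2: Dividing the budget.* Choose $A'_e\ge A_e$ with $\sum_eA'_e=\sum_i\gamma_i$. We find numbers $K_{ei}$ such that
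$$\sum_eb_eK_{ei}=\mathbf e_i\ \text{ for each }i,\qquad\sum_ib_{ei}K_{ei}\gamma_i=A'_e\ \text{ for each }e.\tag{8}$$

Write $A'_{ik}$ for the value on the edge joining $i$ and $k$. For distinct $i,k\ge1$, set
$$s_i=\gamma_i-A'_{i0}-\tfrac12\sum_{l\ge1,\,l\ne i}A'_{il},\qquad z_{i0}=A'_{i0},\qquad z_{ik}=\tfrac12A'_{ik}+\frac{s_i-s_k}J.$$
Since $\sum_is_i=0$, we have $\sum_{k\ge0,\,k\ne i}z_{ik}=\gamma_i$ and $z_{ik}+z_{ki}=A'_{ik}$.

Let $K_{\cdot i}$ be the signed unit flow from $0$ to $i$ that sends $z_{i0}/\gamma_i$ directly and sends $z_{ik}/\gamma_i$ along $0\to k\to i$. The first identity in (8) is flow conservation. On the edge joining $i$ and $k$ we have $b_{ei}K_{ei}\gamma_i=z_{ik}$, which gives the second.

For large $n$, the $K_{ei}$ are bounded in terms of $J$ and the numbers $\mu_ir_i$ alone. We may therefore fix $B$ in advance so that $B\ge2+\sum_i|K_{ei}|$ for all $e$.

*Step 3: Recommendations.* Recommend to non-switchers and exceptional switchers their best option at $m$, whatever the state. Relative to $D(q)$, the exceptional switchers change the joining rates by a vector $d=o(\eta)$. By adjusting only the edges that contain $0$, choose $\beta_e=\eta B+o(\eta)$ with
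$$D(q)+d+\sum_eb_e\beta_e=\mu.$$

To a type $\theta\in T_e$ with $e=(k,j)$, recommend $j$ with probability
$$\sigma=\frac{\Delta(\theta)}{A_e}\Big(\beta_e+\eta\sum_iK_{ei}\xi_i\Big),$$
and recommend $k$ otherwise. The bracket lies between $\eta$ and $O(\eta)$. Hence $0\le\sigma=O(n^{-1/6})$, and $\sigma$ is a probability.

By (8), the joining rates are exactly $\mu+\eta\xi$. Each facility's rate depends only on its own workload, and each user joins at most one facility. The workloads are thus independent in steady state, and Lemma 5 gives $\mathbf EV=M$.

*Step 4: Obedience.* Users with a constant recommendation learn nothing. They are sent to their best option at the mean waits, so they obey.

For $\theta\in T_e$, independence gives
$$\mathbf E[\sigma(M_i-V_i)]=\Delta K_{ei}\gamma_i/A_e.\tag{9}$$
Her gain from choosing $j$ over $k$ is $Y=\Delta+b_e\cdot(M-V)$, and $\mathbf EY=\Delta$. By (8) and (9),
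$$\mathbf E[\sigma Y]\ge\Delta A'_e/A_e\ge\Delta\ge0,\qquad\text{so}\qquad\mathbf E[(1-\sigma)Y]\le0.$$
She therefore prefers whichever of $j$ and $k$ is recommended.

By (9), either recommendation moves her expected waits by $O(1/\eta)=O(n^{2/3})$. At the mean waits, every third option is worse than both $j$ and $k$ by at least $n^{3/4}-O(\sqrt n)$. So no third option is profitable for large $n$. ∎

**Proof of Theorem 3, part 2.** In an unverified mechanism, type $\theta$ can imitate type $\theta'$. Hence
$$W_\theta\ge W_{\theta'}+n\,x(\theta')\cdot(\theta-\theta').$$
As usual in screening problems (Rochet 1987), $W_\theta$ is convex and Lipschitz in $\theta$, with gradient $nx(\theta)$ almost everywhere. Thus $I_\theta$ is Lipschitz, and both $I_\theta f$ and its gradient are integrable. Integration by parts gives
$$n\big(\alpha-D(M/n)\big)=\int(\nabla I_\theta)f\,d\theta=-\int I_\theta\,\nabla f\,d\theta.$$
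Since $I_\theta\ge0$, the right side has norm at most $LI\le LR$.

Lemma 4 and $p>0$ also give $\mu-\alpha=O(1/n)$. Therefore $D(M/n)-D(p)=O(1/n)$. By part 1, $M/n\to p$ uniformly over mechanisms, and $D$ has the invertible derivative $-H$ at $p$. So $M/n-p=O(1/n)$. Lemma 4 gives the welfare estimate. ∎

**Proof of Theorem 3, part 3.** Inequality (5) uses no incentives, so every admission policy has $W\le n\Phi(p)$. Now assign each user her best option at $p$, but reject her independently with probability $n^{-1/2}$. The gross value is $n\Phi(p)(1-n^{-1/2})$. Each facility is an $M/G/1$ queue with load $1-n^{-1/2}$ and mean wait $O(\sqrt n)$. Hence $W\ge n\Phi(p)-O(\sqrt n)$. ∎

## Appendix D. Proof from Section 6

**Proof of Proposition 3.** Let $h=\mathbf P(V^*=1\mid V^*>0)$ and $q_\theta=\mathbf P(V^*\le\tau_\theta\mid V^*>0)$. As in the proof of Theorem 2, $\int q_\theta\,d\Lambda=1-h$ and $q_\theta\le h\tau_\theta$.

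By flow balance, users join and find all servers busy at rate $G(0)$. Only these users raise $V$. The truncation argument of Lemma 3 therefore gives $\int\tau_\theta\ell_\theta\,d\Lambda\le G(0)$. Hence
$$d:=\int q_\theta\ell_\theta\,d\Lambda\le hG(0).$$

Let $\iota=\mathbf E(1-N/s)^+$ be the idle capacity, which is one minus the throughput. Then
$$\iota\le1-\int q_\theta(1-\ell_\theta)\,d\Lambda\le h(1+G(0)),\qquad\iota^*\ge1-F^*(0)-(1-h)G^*(0)=hG^*(0).$$
Under full information, everyone joins when $N^*<s$. So $N$ given $N<s$ is smaller in likelihood ratio than $N^*$ given $N^*<s$. This gives $\iota/F(0)\ge\iota^*/F^*(0)$ whenever $F(0)>0$. Therefore
$$\frac{F(0)}{F^*(0)}\le\frac{2-F(0)}{1-F^*(0)},$$
which rearranges to $F(0)\le2F^*(0)$.

For an integer $x\ge1$, put $Q=\int q_\theta(x-1)\,d\Lambda$, with $q_\theta(\cdot)$ as in Lemma 2. Since $q_\theta(x-1)\le q_\theta$, we have $Q\le1-h$. The argument of that lemma gives $G^*(x)=QG^*(x-1)$ and $G(x)\ge QG(x-1)-d$. So $g=2F^*-F$ satisfies
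$$g(x)\ge Qg(x-1)+1-Q-d\ge Qg(x-1).$$
By induction, $g\ge0$. The welfare bound follows as in Theorem 1. ∎
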